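\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fu}{Fu}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rH}{H}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\dO}{\mathcal O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cM}{\mathscr M}
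\newcommand{\cN}{\mathscr N}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The full range of convex Fujita numbers of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Each of $0,1,2,3$ is the convex Fujita number of a minimal surface of Kodaira dimension $1$, and of a minimal surface of general type. This settles the three cases left open by Chen, K\"uronya, Mustopa and Stix. In Kodaira dimension $1$ we find the exact range for every pair $(p_g,q)$. In Kodaira dimension $2$ all four values occur with ample canonical bundle and any prescribed projective fundamental group.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Motivation}

Chen, K\"uronya, Mustopa and Stix introduced in \cite{CKMSa} an invariant that refines Fujita's freeness problem. The \textbf{convex Fujita number} $\Fu(X)$ of a smooth projective variety $X$ is the least $m\geq 0$ such that
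\[
K_X+L_1+\ldots+L_s
\]
is globally generated whenever $s\geq m$ and the divisors $L_i$ are ample. For surfaces, Reider's theorem gives $\Fu(X)\leq 3$, and one would like to know which values occur in which part of the Kodaira--Enriques classification.

For (relatively) minimal surfaces of Kodaira dimension $\kappa\leq 0$ this is answered by \cite[Theorem~A]{CKMSb}. The same theorem provides minimal surfaces with $\kappa=1$ and $\Fu=2,3$, and with $\kappa=2$ and $\Fu=0,2,3$. The cases
\[
(\kappa,\Fu)=(1,0),\quad (1,1),\quad (2,1)
\]
are left open in \cite[Remark~1.1]{CKMSb}. For the last one, \cite[Proposition~7.5]{CKMSb} offers a candidate that depends on an unverified hypothesis on a Picard number.

\subsection{Convex Fujita numbers of minimal surfaces}

All three cases occur.

\begin{thmABC}[see \S\ref{sec:proofAD}]\label{thmA}
For every $\kappa\in\{1,2\}$ and every $n\in\{0,1,2,3\}$ there is a simply connected minimal smooth projective surface $X$ of Kodaira dimension $\kappa$ with $\Fu(X)=n$.
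\end{thmABC}

Together with \cite{CKMSb}, this gives the complete table for (relatively) minimal surfaces.
\[
\setlength{\arraycolsep}{1.2em}
\begin{array}{ccccc}
\toprule
\kappa & -\infty & 0 & 1 & 2\\ \midrule
\Fu & 2,3 & 0,1,2 & 0,1,2,3 & 0,1,2,3\\ \bottomrule
\end{array}
\]

In Kodaira dimension $0$ the result of \cite{CKMSb} is finer than this table. It gives the range separately for abelian, bielliptic, K3 and Enriques surfaces, that is, for each possible pair $(p_g,q)$. We do the same in Kodaira dimension $1$, where the only constraint on the pair is $\chi(\dO_X)=1-q+p_g\geq 0$.

\begin{thmABC}[see \S\ref{sec:proofBC}]\label{thmB}
Let $p_g,q\geq 0$ be integers with $q\leq p_g+1$. The set of convex Fujita numbers of minimal surfaces of Kodaira dimension $1$ with geometric genus $p_g$ and irregularity $q$ is
\[
\{0,1,2,3\}\ \text{ if } p_g\geq 2,\qquad\qquad \{1,2,3\}\ \text{ if } p_g\leq 1.
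\]
\end{thmABC}

Without multiple fibres there are further restrictions, and we determine all of them.

\begin{thmABC}[see \S\ref{sec:proofBC}]\label{thmC}
Let $g,\chi\geq 0$. Consider the relatively minimal elliptic surfaces $X$ without multiple fibres, with base of genus $g$ and $\chi(\dO_X)=\chi$. Assume $2g+\chi\geq 3$, which is the condition for Kodaira dimension $1$. Among these surfaces
\begin{enumerate}
\item[(0)] $\Fu(X)=0$ occurs if and only if $(g,\chi)\neq(1,1)$,
\item[(1)] $\Fu(X)=1$ occurs if and only if $\chi\leq 1$,
\item[(2)] $\Fu(X)=2$ always occurs,
\item[(3)] $\Fu(X)=3$ occurs if and only if $\chi$ is odd.
\end{enumerate}
\end{thmABC}

\begin{rmk}
For fixed $g$ and $\chi>0$ the surfaces of Theorem~\ref{thmC} are all diffeomorphic \cite{Mat}. So for $g\geq 2$ and $\chi=1$ all four values are taken on a single smooth $4$-manifold.

If a nonempty list of multiplicities is prescribed, and $\chi$ and $p_g$ are positive, then the least value of $\Fu$ is $1$, see Proposition~\ref{prop:multiple}. We do not decide for which lists the values $2$ and $3$ occur.
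\end{rmk}

\subsection{Prescribed fundamental groups}

The fundamental group of any smooth projective variety is that of a surface with $\Fu=0$, of one with $\Fu=1$ \cite{CKMSa}, and of one with $\Fu=3$ \cite[Theorem~8.6]{CKMSb}. The last two surfaces are obtained by blowing up, and \cite[Remark~8.7]{CKMSb} raises the problem of reaching $\Fu=3$ with minimal surfaces. We show that all values can be reached.

\begin{thmABC}[see \S\ref{sec:proofAD}]\label{thmD}
Let $S$ be a smooth projective surface and let $n\in\{0,1,2,3\}$. There are smooth projective surfaces $X$ with $K_X$ ample, $K_X^2$ arbitrarily large and $\Fu(X)=n$ that admit a surjective morphism $X\to S$ inducing an isomorphism on $\pi_1$.

In particular, the fundamental group of any smooth projective variety occurs together with each of the values $0,1,2,3$ on a minimal surface of general type.
\end{thmABC}

The case $n=0$ is the construction of \cite[Proposition~4.1]{CKMSa}. From there we also take the idea of forcing $\Fu\leq 1$ by divisibility in the N\'eron--Severi lattice, which we use in \S\ref{sec:rho2} and \S\ref{sec:general}. If $p_g=0$, the lattice is unimodular and other arguments are needed; they occupy \S\ref{sec:pg0}. Elliptic surfaces with $\Fu=3$ are constructed in \S\ref{sec:extreme}.

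\section{Conventions and preliminaries}

\subsection{Conventions}

The ground field is $\bC$. Unless stated otherwise, surfaces are smooth, projective and connected. We write $\equiv$ for numerical equivalence, $\Num(X)$ for the lattice of divisors modulo $\equiv$, and $\rho(X)$ for its rank. Statement numbers in \cite{CKMSa,CKMSb} refer to the arXiv versions.

\subsection{Consequences of Reider's method}

\begin{prop}[{\cite[Propositions~2.1, 2.2 and Corollary~2.9]{CKMSb}}]\label{prop:known}
Let $X$ be a surface.
\begin{enumerate}
\item We have $\Fu(X)\leq 3$, and equality requires an ample divisor $L$ with $L^2=1$. In particular, $\Fu(X)\leq 2$ if $K_X$ is divisible by $2$ in $\Num(X)$.
\item If there are distinct ample effective divisors $C_1,C_2$ with $C_1\cdot C_2=1$, then $\Fu(X)=3$.
\item If $X$ has a fibration over a curve with a section and with integral fibres, then $\Fu(X)\geq 2$.
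\end{enumerate}
\end{prop}

A sum of ample divisors is ample. So $\Fu(X)\leq 1$ means that $K_X+L$ is globally generated for all ample $L$. In this case $\Fu(X)=0$ if $K_X$ is globally generated, and $\Fu(X)=1$ otherwise.

\begin{lem}\label{lem:reider}
Suppose that every ample divisor $L$ on $X$ satisfies $L^2\geq 5$, and $L\cdot C\neq 1$ for all effective divisors $C$ with $C^2=0$. Then $\Fu(X)\leq 1$.
\end{lem}

\begin{proof}
By \cite[Theorem~1]{Rei}, a base point of $K_X+L$ would give an effective divisor $C$ with $(L\cdot C,C^2)$ equal to $(0,-1)$ or $(1,0)$.
\end{proof}

\subsection{Two theorems of Lefschetz type}

\begin{thm}[{\cite[Theorem~1]{RS}}]\label{thm:NL}
Let $H$ be a very ample divisor on a smooth projective threefold $T$ such that $K_T+H$ is globally generated. Then $\Pic(T)\to\Pic(X)$ is bijective for very general $X\in|H|$.
\end{thm}

\begin{thm}[{\cite[Part~II, \S1.1]{GM}}]\label{thm:GM}
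Let $T$ be a smooth connected threefold, not necessarily proper, and let $T\to\bP^N$ be a morphism with finite fibres. Then the inclusion of the preimage of a general hyperplane into $T$ induces an isomorphism on $\pi_1$.
\end{thm}

\subsection{Elliptic fibrations}\label{sec:elliptic}

Elliptic fibrations $f:X\to B$ are always relatively minimal, and need not have a section. We say that $f$ has \textbf{type} $(g,\chi)$ if $B$ has genus $g$ and $\chi(\dO_X)=\chi$. We recall some facts from \cite[V, \S12]{BHPV}.

The \textbf{Hodge bundle} $\lambda=(\mathrm R^1f_*\dO_X)^\vee$ has degree $\chi\geq0$, and the Euler number of $X$ is $12\chi$. Let $F$ be a general fibre and let $m_iF_i$ be the multiple fibres. Then
\[
\omega_X=f^*(\omega_B\otimes\lambda)\otimes\dO_X\Big(\sum_i(m_i-1)F_i\Big),\qquad f_*\omega_X=\omega_B\otimes\lambda .
\]
Hence $\omega_X$ is globally generated if and only if there are no multiple fibres and $\omega_B\otimes\lambda$ is globally generated. Numerically,
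\[
K_X\equiv\delta F,\qquad \delta=2g-2+\chi+\sum_i\Big(1-\frac1{m_i}\Big),
\]
and $X$ is minimal of Kodaira dimension $1$ if and only if $\delta>0$. Finally, $(p_g,q)=(g,g+1)$ if $\lambda$ is trivial, and $(p_g,q)=(g+\chi-1,g)$ otherwise.

\section{Elliptic fibrations of Picard number \texorpdfstring{$2$}{2}}\label{sec:rho2}

\subsection{Regluing}

We use Kodaira's deformation of an elliptic surface by fibrewise translations \cite{Kod}, and choose the deformation so as to prescribe the N\'eron--Severi lattice.

\begin{prop}\label{prop:reglue}
Let $f:X\to B$ be an elliptic fibration with $p_g(X)>0$ and $\rho(X)=2$. Then there is an elliptic fibration $X'\to B$ with the same fibres, multiplicities and Hodge bundle, such that $\Num(X')$ has Gram matrix $\left(\begin{smallmatrix}0&4\\4&0\end{smallmatrix}\right)$. We have $\Fu(X')=0$ if $\omega_X$ is globally generated, and $\Fu(X')=1$ otherwise.
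\end{prop}

\begin{proof}
\textit{Step 1. The lattice.} The lattice $\Lambda=\rH^2(X,\bZ)/\text{torsion}$ is unimodular. It has $b^+=2p_g+1\geq3$ and $b^+-b^-=-8\chi\leq 0$. Let $\ph\in\Lambda$ be the primitive class of which $F$ is a positive multiple. Choose $e\in\Lambda$ with $e\cdot\ph=1$. Then $\Lambda$ is the orthogonal sum of $\bZ\ph\oplus\bZ e$ and an indefinite unimodular lattice $\Lambda_0$. As $\Lambda_0$ is orthogonal to $K_X$, it is even by Wu's formula. So it contains a hyperbolic plane, and therefore a primitive vector $w$ with $w^2=-16e^2$. The class $h=4e+w$ satisfies
\[
h^2=0,\qquad h\cdot\ph=4 .
\]
The sublattice $\bZ\ph\oplus\bZ h$ is primitive in $\Lambda$, because $w$ is primitive in $\Lambda_0$.

\smallskip
\textit{Step 2. The deformation.} Choose a disc $\Delta=\{|u|<2\}\subseteq B$ of regular values over which $X$ is $(\Delta\times\bC)/(\bZ+\tau(u)\bZ)$, with fibre coordinate $z$. Let $v(u)$ be a Laurent polynomial. Glue $X\setminus f^{-1}(0)$ to $f^{-1}(\Delta)$ over $\Delta\setminus\{0\}$ by $(u,z)\mapsto(u,z+v(u))$. The result is a compact complex surface $X_v\to B$, isomorphic to $X$ locally over $B$.

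The gluing preserves $du\wedge dz$, so the direct image of the canonical bundle is unchanged. In particular we get a bijection $\omega\mapsto\omega_v$ between the holomorphic $2$-forms on $X$ and on $X_v$. Write $\omega=a_\omega(u)\,du\wedge dz$ over $\Delta$.

Let $\beta$ be a smooth function on $\Delta$ that is $0$ near $0$ and $1$ for $|u|\geq\frac12$. The map $(u,z)\mapsto(u,z+\beta v)$ into the second chart extends by the identity to a diffeomorphism $\psi:X\to X_v$ over $B$. We use it to identify cohomology. We have $\psi^*\omega_v=\omega+f^*(a_\omega v\,du\wedge d\beta)$, so Stokes' theorem gives
\begin{equation}\label{eq:period}
[\omega_v]=[\omega]-2\pi i\,\Res_0(a_\omega v\,du)\cdot F .
\end{equation}
A form $\omega$ is determined by the Taylor coefficients of $a_\omega$. Hence every linear functional on $\rH^0(X,\omega_X)$ equals $\omega\mapsto\Res_0(a_\omega v\,du)$ for some $v$. Since $h\cdot F\neq0$, we can choose $v$ with $h\cdot[\omega_v]=0$ for all $\omega$. Put $X'=X_v$.

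\smallskip
\textit{Step 3. The N\'eron--Severi lattice.} By the exponential sequence and Serre duality, an integral class on a compact complex surface comes from a line bundle if and only if it is orthogonal to all holomorphic $2$-forms. So $\ph$ and $h$ come from line bundles on $X'$. As $(\ph+h)^2>0$, the surface $X'$ is projective \cite[IV, Theorem~6.2]{BHPV}.

By \eqref{eq:period} we have $\Num(X')\cap F^\perp=\Num(X)\cap F^\perp$, which has rank $1$. Thus $\rho(X')=2$, and $\Num(X')=\bZ\ph\oplus\bZ h$ by Step 1. All squares on $X'$ are divisible by $8$ and all intersection numbers by $4$. Lemma~\ref{lem:reider} gives $\Fu(X')\leq1$. By \S\ref{sec:elliptic}, $\omega_{X'}$ is globally generated if and only if $\omega_X$ is.
\end{proof}

\subsection{Fibrations with only one section}

We need surfaces of Picard number $2$ of every type, with some control over the Hodge bundle. We get them by counting parameters in Hurwitz spaces, a familiar tool in this context, cf.\ \cite{Klo}.

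\begin{lem}\label{lem:onesection}
Let $\chi\geq1$ and $g+\chi\geq2$. There is an elliptic fibration $J\to B$ of type $(g,\chi)$ with integral fibres and exactly one section. If $\chi=1$, we can arrange $\lambda\simeq\dO_B(P)$ for a point $P$. If $\chi=1$ and $g\geq2$, we can instead arrange $\rH^0(B,\lambda)=0$.
\end{lem}

\begin{proof}
Let $Z$ be a reduced divisor of degree $6\chi$ on a curve $B$ of genus $g$. Choose a line bundle $\lambda$ and a section $b$ of $\lambda^{6}$ with divisor $Z$. The Weierstra\ss\ equation
\[
y^2=x^3+b
\]
defines a smooth surface $J\to B$ with Hodge bundle $\lambda$, whose fibres are smooth or cuspidal cubics.

Suppose that there is a nonzero section, given by rational sections $x$ of $\lambda^2$ and $y$ of $\lambda^3$. Consider the rational function
\[
\psi=y^2/b=1+x^3/b .
\]
At a point of $Z$ the section $x$ does not vanish, since otherwise $y^2$ would have a simple zero. So $\psi$ has there a pole of order congruent to $1$ modulo $6$. Outside $Z$, the zeros of $\psi$, the zeros of $\psi-1$ and the poles have orders divisible by $2$, $3$ and $6$ respectively. With $N=\deg\psi$ we obtain
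\[
\#\psi^{-1}\{0,1,\infty\}\leq\frac N2+\frac N3+\Big(\frac N6+5\chi\Big)=N+5\chi .
\]
By Riemann--Hurwitz, $\psi$ has at most $2g-2+5\chi$ branch points other than $0,1,\infty$. The cover $\psi$ determines $Z$, as the set of poles of order prime to $6$. There are only finitely many covers with given degree and branch points. Therefore the pairs $(B,Z)$ for which a nonzero section can exist lie in countably many families of dimension at most
\begin{equation}\label{eq:bound}
2g-2+5\chi .
\end{equation}
The moduli space of all pairs has dimension $3g-3+6\chi$, which exceeds \eqref{eq:bound} by $g+\chi-1>0$. So a very general pair proves the first claim.

Now let $\chi=1$, so that $g\geq 1$. If $g\geq2$, the effective classes in $\Pic^6(B)$ form a variety of dimension at least $2$. A very general $Z$ is then not linearly equivalent to any $6P$, and $\rH^0(B,\lambda)=0$.

To obtain $\lambda=\dO_B(P)$, consider covers $t:B\to\bP^1$ of degree $6$ with $t^*(\infty)=6P$ and with $2g+5$ simple branch points in $\bC^\times$. They exist because a $6$-cycle is a product of $2g+5$ transpositions, and $B$ has genus $g$. Put $Z=t^*(0)$ and $\lambda=\dO_B(P)$. As $g\geq1$, the pair $(B,Z)$ leaves finitely many choices for $P$, and then determines $t$ up to a scalar. So these pairs form a family of dimension at least $2g+4$, while \eqref{eq:bound} equals $2g+3$.
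\end{proof}

\begin{lem}\label{lem:rho}
If the Jacobian of an elliptic fibration $X\to B$ is as in Lemma~\ref{lem:onesection}, then $\rho(X)=2$.
\end{lem}

\begin{proof}
A divisor $D$ with $D\cdot F=0$ defines a section of the Jacobian, which must be zero. So $D$ is trivial on the generic fibre, and linearly equivalent to a vertical divisor. Up to multiplicity, the fibres of $X$ have the same Kodaira types as those of the Jacobian, so they are irreducible. Hence $D$ is numerically a rational multiple of $F$.
\end{proof}

\subsection{Computation of convex Fujita numbers}

Given a curve $C$, a very general elliptic curve $E$ has $\Hom(\Jac(C),E)=0$. Then $\Pic(C\times E)=\Pic(C)\times\Pic(E)$, and free quotients of $C\times E$ by diagonal actions have Picard number $2$.

\begin{prop}\label{prop:nomultiple}
Let $2g+\chi\geq3$. Among elliptic fibrations of type $(g,\chi)$ without multiple fibres, $\Fu=0$ occurs if $(g,\chi)\neq(1,1)$, $\Fu=1$ occurs if $\chi\leq1$, and $\Fu=2$ always occurs.
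\end{prop}

\begin{proof}
Let first $\chi\geq1$, and take $J$ from Lemma~\ref{lem:onesection}. It has $p_g>0$ and $\rho=2$. The bundle $\omega_B\otimes\lambda$ is globally generated if $\chi\geq2$, or if $\chi=1$ and $\rH^0(B,\lambda)=0$. It has a base point if $\lambda=\dO_B(P)$. So Proposition~\ref{prop:reglue} gives the claims on the values $0$ and $1$.

The section $\sigma$ and the fibre $F$ span a unimodular lattice, which must be $\Num(J)$. If $L\equiv a\sigma+bF$ is ample, then $a\geq1$ and $L^2=a(2L\cdot\sigma+a\chi)>1$. Proposition~\ref{prop:known}(1) and (3) give $\Fu(J)=2$.

Let now $\chi=0$, so that $g\geq2$, and let $E$ be very general. Then $\Fu(B\times E)=2$ by Proposition~\ref{prop:known}(1) and (3). Regluing $B\times E$ gives the value $0$. For the value $1$, take $B$ hyperelliptic with Weierstra\ss\ points $P\neq Q$, and let $C\to B$ be the \'etale double cover defined by $\lambda=\dO_B(P-Q)$. Divide $C\times E$ by the involution that acts as the deck transformation on $C$ and as $-1$ on $E$. The quotient has Hodge bundle $\lambda$, $p_g=g-1>0$ and $\rho=2$. The point $P$ is a base point of $\omega_B(P-Q)$, so regluing gives the value $1$.
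\end{proof}

\begin{prop}\label{prop:multiple}
\
\begin{enumerate}
\item Let $\chi\geq1$ and $g+\chi\geq2$. For any $m_1,\ldots,m_k\geq2$ with $k\geq1$ there is an elliptic fibration of type $(g,\chi)$ with these multiplicities and with $\Fu=1$.
\item For $g\geq1$ there is an elliptic fibration of type $(g,0)$ with two double fibres, $q=g+1$ and $\Fu=1$.
\end{enumerate}
All these surfaces have Kodaira dimension $1$.
\end{prop}

\begin{proof}
In both cases $\delta>0$, and the canonical bundle is not globally generated. By Proposition~\ref{prop:reglue} it is enough to find such fibrations with $\rho=2$.

(1) Let $J\to B$ be an elliptic fibration with a section and with a singular fibre. By Ogg--Shafarevich theory, see \cite{Ogg} and \cite[V, \S4]{CD}, it is the Jacobian of a projective elliptic fibration whose multiple fibres lie over any prescribed regular values and have any prescribed multiplicities. The two surfaces have the same Euler number, hence the same $\chi$. We apply this to $J$ from Lemma~\ref{lem:onesection} and use Lemma~\ref{lem:rho}.

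(2) Take $(C\times E)/(\bZ/2\bZ)$, where $C\to B$ is a double cover with two branch points, $E$ is very general, and the group acts on $E$ by translation.
\end{proof}

\section{Elliptic fibrations of geometric genus \texorpdfstring{$0$}{0}}\label{sec:pg0}

\subsection{Irregularity \texorpdfstring{$1$}{1}}

Here we compute the sections of all adjoint bundles directly.

\begin{prop}\label{prop:q1}
There is a minimal surface of Kodaira dimension $1$ with $p_g=0$, $q=1$ and $\Fu=1$.
\end{prop}

\begin{proof}
Let $G=\bZ/15\bZ$. Let $\pi:C\to\bP^1$ be the $G$-cover given by $w_1^3=p_1(t)$ and $w_2^5=p_2(t)$, where $p_1,p_2$ have degree $15$ and $p_1p_2$ is squarefree. It has $15$ branch points $b$ with inertia of order $m_b=3$, and $15$ with $m_b=5$. Let $G$ act faithfully by translations on a very general elliptic curve $E$. The surface $X=(C\times E)/G$ has $p_g=0$, $q=1$ and $\delta=20$.

As $p_g=0$, it remains to show that $K_X+L$ is globally generated for every ample $L$. The pullback of $L$ is $\cN\boxtimes\cA$, with $\cN$ and $\cA$ ample and with $G$-invariant isomorphism classes. Since $G$ is cyclic, both can be linearized. After twisting one linearization by a character, their product is the linearization of the pullback of $L$. Decomposing according to the characters $\alpha$ of $G$, we get
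\begin{equation}\label{eq:eigen}
\rH^0(X,K_X+L)=\bigoplus_\alpha\rH^0(C,\omega_C\otimes\cN)_\alpha\otimes\rH^0(E,\cA)_{\alpha^{-1}} .
\end{equation}
Fix a point $(c,e)\in C\times E$.

The eigensheaves of the direct image of $\cA$ on $E/G$ are pairwise non-isomorphic line bundles of positive degree, each with pullback $\cA$. A line bundle of positive degree on an elliptic curve has a base point $Q$ only if it is $\dO(Q)$. So there is at most one $\alpha$ for which all of $\rH^0(E,\cA)_{\alpha^{-1}}$ vanishes at $e$.

Let $\cN_\alpha$ be the $\alpha$-eigensheaf of $\pi_*(\omega_C\otimes\cN)$. The map $\pi^*\cN_\alpha\to\omega_C\otimes\cN$ vanishes only over the branch points $b$, to some order $r_b(\alpha)\in\{0,\ldots,m_b-1\}$. These $m_b$ orders correspond bijectively to the possible restrictions of $\alpha$ to the inertia group. Comparing degrees gives
\[
\deg\cN_\alpha=-2+\frac{\deg\cN}{15}+\sum_b\frac{m_b-1-r_b(\alpha)}{m_b}.
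\]
If $\deg\cN_\alpha<0$, the sum is less than $1$, so $r_b(\alpha)=m_b-1$ for all but at most $4$ branch points. Two distinct characters differ on one of the two inertia groups, so their values $r_b$ differ at $15$ or more branch points. Hence $\cN_\alpha$ fails to be globally generated for at most one $\alpha$.

The stabilizer of $c$ has order at most $5$. So there are at least $3$ characters $\alpha$ for which $\pi^*\cN_\alpha\to\omega_C\otimes\cN$ is an isomorphism at $c$. One of them avoids both exceptions, and its summand in \eqref{eq:eigen} contains a section that is nonzero at $(c,e)$.
\end{proof}

\subsection{Irregularity \texorpdfstring{$0$}{0}}

We construct a surface with enough negative curves to keep all classes of small square out of the ample cone. Their intersection graph is that of Kond\=o's Enriques surfaces of type I \cite{Kon}. Twisting by a torsion section is a standard construction; see \cite{CLS} for its use in Kodaira dimension $1$.

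Let $J\to\bP^1$ be the rational elliptic surface with singular fibres $I_8,I_2,I_1,I_1$. Its Mordell--Weil group is cyclic of order $4$ \cite{MP}, say generated by $Q$. The four sections are disjoint. If a nonzero section meets component $i\in\{0,\ldots,7\}$ of $I_8$ and component $j\in\{0,1\}$ of $I_2$, then the height formula \cite{Shi} gives $i(8-i)/8+j/2=2$. So $(i,j)$ is $(2,1)$, $(4,0)$ or $(6,1)$. The pair $(i,j)$ is additive in the section. After possibly replacing $Q$ by $-Q$, these three pairs therefore belong to $Q$, $2Q$ and $3Q$.

Let $C\to\bP^1$ be the double cover branched at the point under $I_8$ and at three regular values. Let $Y\to C$ be the minimal resolution of $J\times_{\bP^1}C$. Its singular fibres are one $I_{16}$, two $I_2$ and four $I_1$, so $\chi(\dO_Y)=2$. The four sections now have square $-2$, and they meet the components $0,4,8,12$ of $I_{16}$.

The deck involution of $Y$ preserves each component of $I_{16}$ and commutes with translation by $2Q$. Their composite $\sigma$ is an involution. It rotates $I_{16}$ by $8$ steps, and it is a nonzero translation on the fibres over the other three ramification points. So $\sigma$ has no fixed points. The quotient
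\[
X=Y/\sigma\longrightarrow\bP^1
\]
is an elliptic fibration of type $(0,1)$ with four double fibres. Thus $\delta=1$, $p_g=q=0$ and $\rho(X)=10$.

The surface $X$ contains twelve curves of square $-2$:
\begin{itemize}
\item the image $\Theta_0,\ldots,\Theta_7$ of $I_{16}$, a cycle whose sum $\ph$ is half a fibre,
\item the images $S_0$ of the zero section and $S_1$ of $Q$,
\item the images $T_0,T_1$ of the components $0,1$ of the fibres $I_2$, with $T_0+T_1\equiv2\ph$.
\end{itemize}
Apart from $\Theta_i\cdot\Theta_{i+1}=1$, the nonzero intersection numbers of distinct curves among them are
\[
S_0\cdot\Theta_0=S_1\cdot\Theta_4=1,\qquad S_0\cdot T_0=T_0\cdot T_1=T_1\cdot S_1=2 .
\]

\begin{lem}\label{lem:cone}
If $x\in\Num(X)$ has nonnegative intersection with the twelve curves, then $x^2\geq0$.
\end{lem}

\begin{proof}
Put $d_i=\min(i,8-i)$ and
\[
a_i=x\cdot\Theta_i,\qquad n=x\cdot\ph=\sum_ia_i,\qquad d=\sum_id_ia_i,\qquad s=x\cdot S_0,\qquad t=x\cdot T_1 .
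\]
Then $x\cdot T_0=2n-t$, so $0\leq t\leq2n$. The space $\Num(X)\otimes\bQ$ is the orthogonal sum of the spans of $\{\ph,S_0\}$, $\{T_1\}$ and $\{\Theta_1,\ldots,\Theta_7\}$. Inverting the three Gram matrices gives
\[
x^2=2n^2+2ns-\frac{t^2}2-\sum_{i,j=1}^7G_{ij}a_ia_j,\qquad G_{ij}=\min(i,j)-\frac{ij}8 .
\]
If $i$ and $j$ lie on the same side of $4$, then $G_{ij}=\min(d_i,d_j)-d_id_j/8$. Otherwise $G_{ij}=d_id_j/8$. In both cases $G_{ij}\leq d_i-d_id_j/8$. So the double sum is at most $nd-d^2/8$, and
\begin{equation}\label{eq:square}
x^2\geq 2ns+\frac{(4n-d)^2}8-\frac{t^2}2 .
\end{equation}
If $2t\leq4n-d$, we are done.

Suppose that $2t>4n-d$. Intersecting with the basis above shows that
\[
2S_0+2T_0\equiv2S_1+\sum_id_i\Theta_i .
\]
Hence $2s\geq d-4n+2t$, and \eqref{eq:square} yields $x^2\geq d^2/8-(2n-t)^2/2$. This is nonnegative, because $0\leq2n-t<d/2$.
\end{proof}

\begin{prop}\label{prop:q0}
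The surface $X$ is minimal of Kodaira dimension $1$ with $p_g=q=0$ and $\Fu(X)=1$.
\end{prop}

\begin{proof}
As $p_g=0$, it suffices to check the hypothesis of Lemma~\ref{lem:reider}. Let $L$ be ample. Then $L\cdot\ph\geq8$. The class $\ph$ has intersection $0$ or $1$ with each of the twelve curves, so Lemma~\ref{lem:cone} applies to $x=L-\ph$. This gives $L^2\geq2L\cdot\ph\geq16$.

Suppose that $D^2=0$ and $L\cdot D=1$. Since $x\cdot\ph>0$, the classes $x$, $\ph$ and $D$ all lie in the closure of the positive cone. So $1=x\cdot D+\ph\cdot D$ is a sum of nonnegative integers. If $\ph\cdot D=0$, then $D$ is a multiple of $\ph$ by the Hodge index theorem. The multiple is integral because $\ph\cdot S_0=1$, and we get the contradiction $L\cdot D\geq8$. Otherwise $\ph\cdot D=1$ and $x\cdot D=0$, so $D$ is a positive multiple of $x$. As $x\cdot\Theta_i=L\cdot\Theta_i>0$, we get $D\cdot\Theta_i\geq1$ for all $i$. Then $\ph\cdot D\geq8$, again a contradiction.
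\end{proof}

\section{Fujita extreme elliptic fibrations}\label{sec:extreme}

\subsection{Fibrations with double fibres}

The next construction extends the isotrivial example of \cite[Proposition~6.4]{CKMSb}, which is the case $g=\chi=0$ and $k=5$.

\begin{prop}\label{prop:double}
For all $g,\chi\geq0$ and $k\in\{5,6\}$ there is an elliptic fibration $X\to B$ of type $(g,\chi)$ and Kodaira dimension $1$, with $k$ double fibres, such that
\[
\Fu(X)=\begin{cases}3&\text{if }k=5,\\2&\text{if }k=6.\end{cases}
\]
If $\chi=0$, it has $q=g+1$.
\end{prop}

\begin{proof}
\textit{Step 1. The surface.} Let $B$ be a double cover of $\bP^1$ of genus $g$ with a ramification point $P$, and put $\lambda=\dO_B(\chi P)$. Then $\lambda^2$ is globally generated. For general $a,b\in\rH^0(B,\lambda^2)$, the equation
\[
z^2=a(x^4+y^4)+b\,x^2y^2
\]
defines by Bertini's theorem a smooth double cover $X_0$ of $B\times\bP^1$, in the total space of $\lambda\boxtimes\dO(2)$. Its canonical bundle is the pullback of $\omega_B\otimes\lambda$. So $X_0\to B$ is an elliptic fibration of type $(g,\chi)$ without multiple fibres. For $\chi=0$ it is a product.

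The maps $(x,y,z)\mapsto(x,-y,-z)$ and $(x,y,z)\mapsto(y,x,-z)$ generate an action of $G=(\bZ/2\bZ)^2$ on $X_0$. It preserves $(x\,dy-y\,dx)/z$, so on each smooth fibre it is a free action by translations.

Choose a connected $G$-cover $C\to B$ branched over $k$ regular values. It exists because there are $k$ nonzero elements that generate $G$ and have sum zero. The surface $Y=X_0\times_BC$ is a smooth double cover of $C\times\bP^1$, and the diagonal action of $G$ on it is free. Put $X=Y/G$. This is an elliptic fibration over $B$ whose multiple fibres are $k$ double fibres with smooth support. We have $\chi(\dO_X)=\chi(\dO_Y)/4=\chi$ and
\[
2\delta=4g-4+2\chi+k>0 .
\]
If $\chi=0$, then $Y$ is the product of $C$ and an elliptic curve, and $q(X)=g+1$.

\smallskip
\textit{Step 2. A base point.} Let $\xi$ and $\eta$ be the classes of fibres of $Y\to C$ and $Y\to\bP^1$, so that $\xi\cdot\eta=2$. Let $2F_1$ be a double fibre of $X$. Then $F_1$ pulls back to the class $2\xi$. The invariant divisors $\{xy=0\}$, $\{x^2=y^2\}$ and $\{x^2=-y^2\}$ on $Y$ have class $2\eta$. They descend to disjoint divisors $H_1,H_2,H_3$ on $X$. Put
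\[
D=H_1+H_2-H_3,\qquad M=D+F_1 .
\]
The divisor $M$ pulls back to the class $2\xi+2\eta$. Hence it is ample, and $M\cdot F_1=2$.

The function $(x^2+y^2)/(x^2-y^2)$ is not $G$-invariant. So the numerically trivial bundle $\dO_X(H_3-H_2)$ is nontrivial and has no sections. The sequence
\[
0\to\dO_X(-D)\to\dO_X(H_3-H_2)\to\dO_{H_1}\to0
\]
and Serre duality show that $\rH^1(X,K_X+D)\neq0$. On the other hand $\rH^1(X,K_X+M)=0$ by Kodaira vanishing. Therefore the restriction
\[
\rH^0(X,K_X+M)\to\rH^0\big(F_1,(K_X+M)|_{F_1}\big)
\]
is not surjective. Its target is the $2$-dimensional space of sections of a line bundle of degree $2$ on an elliptic curve. So $K_X+M$ has a base point on $F_1$, and $\Fu(X)\geq2$.

\smallskip
\textit{Step 3. Parity.} If $k=6$, then $2\delta$ is even and $K_X\equiv2\delta F_1$ is divisible by $2$. So $\Fu(X)=2$.

Let $k=5$. By Tsen's theorem $(C\times\bP^1)/G\to B$ has a section, that is, there is a $G$-equivariant map $C\to\bP^1$. Let $d$ be its degree. The preimage of its graph in $Y$ has class $d\xi+\eta$ and descends to a divisor $\Gamma$ on $X$. We find $\Gamma^2=d$ and $K_X\cdot\Gamma=2\delta$. The latter is odd, so $d$ is odd by adjunction. The divisors
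\[
L_1=\Gamma-\tfrac{d-1}2F_1,\qquad L_2=M-L_1
\]
both pull back to the class $\xi+\eta$, so they are ample. Since $K_X+L_1+L_2$ has a base point, $\Fu(X)=3$.
\end{proof}

\subsection{Fibrations without multiple fibres}

\begin{prop}\label{prop:cubic}
Let $\chi$ be odd and $2g+\chi\geq3$. There is an elliptic fibration of type $(g,\chi)$ without multiple fibres and with $\Fu=3$.
\end{prop}

\begin{proof}
Write $\chi=2a+1$. Let $P$ be a point on a curve $B$ of genus $g$, and let $\cN_1,\cN_2$ be line bundles of degree $a$, to be chosen below. Let $p:T\to B$ be the $\bP^2$-bundle with $p_*\dO(1)=\cN_1\oplus\cN_2\oplus\dO_B$. It has fibre coordinates $x_i\in\rH^0(\dO(1)\otimes p^*\cN_i^{-1})$ and $z\in\rH^0(\dO(1))$.

We take a smooth $X\in|\dO(3)\otimes p^*\dO_B(P)|$ for which the coefficient $s\in\rH^0(\dO_B(P))$ of $z^3$ is nonzero. By adjunction, $\omega_X$ is the pullback of $\omega_B\otimes\cN_1\otimes\cN_2(P)$. So $X\to B$ is an elliptic fibration of type $(g,\chi)$ without multiple fibres. The curves $C_i=X\cap\{x_i=0\}$ are numerically equivalent, and they meet in the single reduced point $\{x_1=x_2=s=0\}$. Thus they are nef with $C_i^2=C_1\cdot C_2=1$. By Proposition~\ref{prop:known}(2) and the Nakai--Moishezon criterion, it suffices to choose $X$ with no irreducible curve $\Gamma$ such that $C_1\cdot\Gamma=0$.

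\smallskip
\textit{Case $g=0$.} Here $a\geq1$. The linear system is very ample, and its adjoint $p^*\dO(2a-1)$ is globally generated. For very general $X$, Theorem~\ref{thm:NL} gives $\Pic(X)=\bZ C_1\oplus\bZ F$, where $C_1\cdot F=3$. A curve $\Gamma$ as above would be a nonzero integral multiple of $3C_1-F$, so $\Gamma\cdot F\geq9$. But $\Gamma$ would lie in a member of the pencil spanned by $C_1$ and $C_2$, so $\Gamma\cdot F\leq3$.

\smallskip
\textit{Case $g\geq1$.} Choose disjoint reduced divisors $Z_1,Z_2$ of degree $3a+1$ that avoid $P$, such that $Z_1-Z_2$ is not torsion in $\Pic(B)$. Choose $\cN_i$ with $\cN_i^{3}(P)\simeq\dO_B(Z_i)$, and let $b_i$ be an equation of $Z_i$. Let $X$ be given by
\[
sz^3+b_1x_1^3+b_2x_2^3=0 .
\]
It is smooth, because the zeros of the three coefficients are simple and distinct. Each $C_i$ is a smooth triple cover of $B$, totally ramified over $P$, and so is irreducible. A curve $\Gamma$ as above would therefore be disjoint from $C_1$ and $C_2$. It would dominate $B$, since $C_1$ is relatively ample. Then $x_1/x_2$ trivializes the pullback of $\cN_1^{-1}\otimes\cN_2$ to $\Gamma$. Taking norms shows that $\cN_1^{-1}\otimes\cN_2$ is torsion, contrary to the choice of the $Z_i$.
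\end{proof}

\subsection{The range in Kodaira dimension \texorpdfstring{$1$}{1}}\label{sec:proofBC}

A nontrivial globally generated line bundle has at least two independent sections. So in Kodaira dimension $1$ the value $\Fu=0$ requires $p_g\geq2$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The existence claims are Propositions~\ref{prop:nomultiple} and~\ref{prop:cubic}. Conversely, if $(g,\chi)=(1,1)$, then $p_g=1$ and $\Fu\neq0$. If $\chi\geq2$, then $\omega_X$ is globally generated and $\Fu\neq1$. If $\chi$ is even, then $K_X\equiv(2g-2+\chi)F$ is divisible by $2$ and $\Fu\neq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $\chi=1-q+p_g$. Put $g=q$ if $\chi>0$, and $g=q-1$ if $\chi=0$. Proposition~\ref{prop:double} gives the values $2$ and $3$. The value $1$ is given by Proposition~\ref{prop:multiple} if $p_g>0$, and by Propositions~\ref{prop:q1} and~\ref{prop:q0} if $p_g=0$.

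If $p_g\geq2$, then $2g+\chi\geq3$ and $(g,\chi)\neq(1,1)$, so Proposition~\ref{prop:nomultiple} gives the value $0$. For $\chi=0$ that example is a regluing of $B\times E$. It has trivial Hodge bundle, so $q=g+1$ as required. The value $0$ was excluded above for $p_g\leq1$.
\end{proof}

\section{Surfaces of general type}\label{sec:general}

\subsection{Double covers branched along a negative curve}\label{sec:covers}

One construction will give the values $1$, $2$ and $3$. Let $R$ be a smooth rational curve on a surface $Y$, with $R^2=-2m<0$. By \cite{Art} it can be contracted to a point of a normal projective surface $\bar Y$, and line bundles of degree $0$ on $R$ descend to $\bar Y$. Let $A$ be the pullback of an ample divisor on $\bar Y$, and let $M_0$ be a divisor with $M_0\cdot R=-m$. Put
\[
M=M_0+kA,\qquad k\gg0 .
\]
Then $2M-R$ is the pullback of a very ample divisor on $\bar Y$. A general $D\in|2M-R|$ is smooth and disjoint from $R$. Let $\tilde X\to Y$ be the double cover defined by $M$ and branched along $R+D$. It is smooth, and $K_{\tilde X}$ is the pullback of $K_Y+M$. The reduced preimage $\tilde R\simeq\bP^1$ of $R$ has $\tilde R^2=-m$.

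\begin{lem}\label{lem:pi1}
If $\pi_1(Y\setminus R)\to\pi_1(Y)$ is an isomorphism, then so is $\pi_1(\tilde X)\to\pi_1(Y)$.
\end{lem}

\begin{proof}
Let $T$ be the total space of $\dO(M)$ over $Y\setminus R$, with tautological section $z$. Together with $z^2$, the sections of $\dO_Y(2M)$ that vanish on $R$ define a morphism $T\to\bP^N$ with finite fibres. The preimage of a general hyperplane is $\tilde X\setminus\tilde R$. By Theorem~\ref{thm:GM},
\[
\pi_1(\tilde X\setminus\tilde R)\simeq\pi_1(T)\simeq\pi_1(Y\setminus R)\simeq\pi_1(Y).
\]
This isomorphism factors through the surjection $\pi_1(\tilde X\setminus\tilde R)\to\pi_1(\tilde X)$.
\end{proof}

Suppose now that $m=1$. Then $\bar Y$ has a node, and we can blow down $\tilde R$ to a point $P$ of a smooth surface $X$. We obtain a finite double cover
\[
\pi:X\to\bar Y,
\]
branched along $D$ and at the node. Its involution $\iota$ has $P$ as an isolated fixed point. Since $2K_X\sim\pi^*(2K_{\bar Y}+D)$, the divisor $K_X$ is ample for $k\gg0$.

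The next lemma adapts the infinitesimal proof of the Noether--Lefschetz theorem \cite{CGGH}.

\begin{lem}\label{lem:NL}
Let $m=1$. For $k\gg0$ and very general $D$, the involution $\iota$ acts trivially on $\Num(X)$.
\end{lem}

\begin{proof}
Let $\cM_j$ be the reflexive sheaf on $\bar Y$ that extends $\dO(jM)$ from $Y\setminus R$. The sheaf $\cM_2=\dO_{\bar Y}(D)$ is invertible, and $\pi_*\dO_X=\dO_{\bar Y}\oplus\cM_{-1}$. The surface $X$ is the hypersurface $z^2=s$ in $T=\Spec\bigoplus_{j\geq0}\cM_{-j}$, where $s$ is an equation of $D$. Over the node, $T\to\bar Y$ is analytically $(\bC^2\times\bC)/\pm1\to\bC^2/\pm1$, and $X$ avoids the origin. So $T$ is smooth along $X$, and there are $\iota$-equivariant exact sequences of vector bundles
\begin{gather}
0\to(\pi^*\Omega^1_{\bar Y})^{\vee\vee}\to\Omega^1_T|_X\to(\pi^*\cM_{-1})^{\vee\vee}\to0,\label{eq:relative}\\
0\to\pi^*\cM_{-2}\to\Omega^1_T|_X\to\Omega^1_X\to0 .\label{eq:conormal}
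\end{gather}
A superscript $-$ will denote the $(-1)$-eigenspace of $\iota$.

Push \eqref{eq:relative} forward to $\bar Y$. The $(-1)$-eigensheaf of the left term is $(\Omega^1_{\bar Y}\otimes\cM_{-1})^{\vee\vee}$, and the right term becomes $\cM_{-1}\oplus\cM_{-2}$. These three sheaves are twists by $-kA$ or $-2kA$ of reflexive sheaves that do not depend on $k$. Reflexive sheaves on a normal surface are Cohen--Macaulay, so their $\rH^1$ vanishes after a sufficiently negative twist \cite[Corollary~5.72]{KM}. Hence $\rH^1(X,\Omega^1_T|_X)^-=0$ for $k\gg0$. By \eqref{eq:conormal} we get an injection
\[
\partial:\rH^1(X,\Omega^1_X)^-\hookrightarrow\rH^2(X,\pi^*\cM_{-2})^-=\rH^2(\bar Y,\cM_{-3})=\rH^0(\bar Y,\omega_{\bar Y}\otimes\cM_3)^\vee .
\]

Let $L$ be a divisor on $X$, and put $\gamma=c_1(L)-\iota^*c_1(L)\in\rH^1(X,\Omega^1_X)^-$. Since $s$ is very general, $\gamma$ stays of type $(1,1)$ when $s$ varies. So for every $t\in\rH^0(\bar Y,\cM_2)$, the product of $\gamma$ with the Kodaira--Spencer class of the first order deformation $z^2=s+\epsilon t$ is zero \cite[\S5.3]{Voi}. That class is the image of $\pi^*t$ under the boundary map of the dual of \eqref{eq:conormal}. So the product equals $\pm\, t\cdot\partial\gamma\in\rH^2(\bar Y,\cM_{-1})$. Dually, $\partial\gamma$ vanishes on the image of the multiplication map
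\[
\rH^0(\bar Y,\omega_{\bar Y}\otimes\cM_1)\otimes\rH^0(\bar Y,\cM_2)\to\rH^0(\bar Y,\omega_{\bar Y}\otimes\cM_3).
\]
This map is surjective for $k\gg0$ \cite[Example~1.2.22]{Laz}. Thus $\partial\gamma=0$ and $\gamma=0$.
\end{proof}

\subsection{Convex Fujita numbers \texorpdfstring{$0$ and $1$}{0 and 1}}

Fix a surface $S$. We recall the construction of \cite[Proposition~4.1]{CKMSa}. Let $H$ be a very ample divisor on $T=S\times\bP^1$ such that $K_T+32H$ is very ample, and let $S'\in|32H|$ be very general. Then $K_{S'}$ is very ample. The map $S'\to S$ is surjective, and it is an isomorphism on $\pi_1$ by the Lefschetz hyperplane theorem. By Theorem~\ref{thm:NL}, all intersection numbers on $S'$ are divisible by $32$. So $\Fu(S')=0$ by Lemma~\ref{lem:reider}.

\begin{prop}\label{prop:FN1}
There is a surface $X$ with $K_X$ ample and $\Fu(X)=1$, and a surjective morphism $p:X\to S'$ that induces an isomorphism on $\pi_1$.
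\end{prop}

\begin{proof}
Let $Y$ be obtained from $S'$ by blowing up a point, and then a point on the exceptional curve. The exceptional locus consists of a $(-2)$-curve $R$ and a $(-1)$-curve $E$ with $R\cdot E=1$. Apply \S\ref{sec:covers} with $m=1$, $M_0=-E$ and very general $D$. We obtain $p:X\to\bar Y\to S'$ with $K_X$ ample. A meridian of $R$ bounds a disc in $E\setminus R$. So $\pi_1(Y\setminus R)=\pi_1(Y)$, and $p$ is an isomorphism on $\pi_1$ by Lemma~\ref{lem:pi1}.

The image $\bar E\subseteq\bar Y$ of $E$ has $\bar E^2=-\frac12$. So $\eps=\pi^*\bar E$ is a divisor on $X$ with $\eps^2=-1$. It passes through $P$ and is contracted by $p$.

We claim that $P$ is a base point of $K_X$. The $\iota$-invariant $2$-forms on $X$ are pulled back from $S'$, so they vanish along $\eps$. The involution acts as $-1$ on the tangent space at $P$, hence trivially on the fibre of $\omega_X$ there. So the anti-invariant $2$-forms vanish at $P$ too. This proves the claim, and $\Fu(X)\geq1$.

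The class group of $\bar Y$ is generated by $\bar E$ and by pullbacks from $S'$. By Lemma~\ref{lem:NL}, every divisor $L$ on $X$ satisfies $2L\equiv\pi^*\pi_*L$. Therefore
\[
L\equiv\tfrac12\,p^*A_L+j_L\,\eps
\]
for a divisor $A_L$ on $S'$, and $j_L=-L\cdot\eps$ is an integer. For two divisors $L$ and $C$ we get
\[
L\cdot C=\tfrac12A_L\cdot A_C-j_Lj_C\in -j_Lj_C+16\,\bZ .
\]
So $L^2$ is congruent to $0$, $7$, $12$ or $15$ modulo $16$, and $L^2\geq7$ if $L$ is ample. If $C^2=0$, then $4$ divides $j_C$, and hence $4$ divides $L\cdot C$. Lemma~\ref{lem:reider} gives $\Fu(X)\leq1$.
\end{proof}

\subsection{Convex Fujita numbers \texorpdfstring{$2$ and $3$}{2 and 3}}

As in \cite[Theorem~8.5]{CKMSb}, we start from a pencil of integral curves.

\begin{lem}\label{lem:pencil}
For every $m\geq1$ there is a surface $Y$ with a surjective morphism to $S$, and with a fibration $Y\to\bP^1$ that has integral fibres and a section $R$, such that
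\begin{enumerate}
\item $R^2=-2m$, and $R$ maps to a point of $S$,
\item the maps $\pi_1(Y\setminus R)\to\pi_1(Y)\to\pi_1(S)$ are isomorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be very ample on $S$ and choose a Lefschetz pencil in $|3H|$. Suppose that a member splits as $D_1+D_2$, with $a_i=D_i\cdot H\geq1$. The Hodge index theorem gives
\[
D_1\cdot D_2\geq3a_1-\frac{a_1^2}{H^2}=\frac{a_1a_2}{H^2}\geq\frac{3H^2-1}{H^2}\geq2 .
\]
This is impossible, as each member is smooth or has a single node. So all members are integral.

Blowing up the base points gives a fibration $Y_1\to\bP^1$. Let $R_1,R_1'$ be two of the exceptional sections. Choose a closed disc $\Delta'$ of regular values, and a cyclic cover $\bP^1\to\bP^1$ of degree $2m$ branched at two interior points of $\Delta'$. Let $Y$ be the base change of $Y_1$, and let $R,R'$ be the preimages of $R_1,R_1'$. Then $Y$ is smooth and (1) holds.

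Let $\Delta$ be the closed disc complementary to $\Delta'$, and let $V$ be the part of $Y_1\setminus R_1$ over $\Delta$. Over $\Delta'$ the surface $Y_1\setminus R_1$ is topologically a product, with $R_1'$ as a constant section. By van Kampen's theorem, $\pi_1(Y_1\setminus R_1)$ is the quotient of $\pi_1(V)$ by the loop in $R_1'$ over $\partial\Delta$. This loop bounds a disc in $V$. Since $R_1$ contracts to a smooth point, we get
\[
\pi_1(V)\simeq\pi_1(Y_1\setminus R_1)\simeq\pi_1(S).
\]
The cyclic cover is trivial over $\Delta$, so $V$ lifts to $Y\setminus R$. The isomorphism thus factors as
\[
\pi_1(V)\to\pi_1(Y\setminus R)\to\pi_1(Y)\to\pi_1(S).
\]
The middle map is surjective, so it remains to see that the first is. Over the regular values, $Y\setminus R$ is a fibre bundle with section $R'$. Hence $\pi_1(Y\setminus R)$ is generated by loops in one smooth fibre, which we may take in $V$, and by loops in $R'\simeq\bP^1$, which are trivial.
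\end{proof}

\begin{prop}\label{prop:FN23}
For $n\in\{2,3\}$ there is a surface $X$ with $K_X$ ample and $\Fu(X)=n$, and a surjective morphism $X\to S$ that induces an isomorphism on $\pi_1$.
\end{prop}

\begin{proof}
Take $Y$ and $R$ from Lemma~\ref{lem:pencil}, with $m$ to be chosen, and let $F$ be a fibre. The divisor $A=R+2mF$ has positive square, degree $0$ on $R$, and positive degree on all other irreducible curves. So it is the pullback of an ample divisor on $\bar Y$. Since $K_Y\cdot R=2m-2$, the divisor $M_0=(m-2)F-K_Y$ has $M_0\cdot R=-m$.

We apply \S\ref{sec:covers}. By Lemma~\ref{lem:pi1} the map $\tilde X\to S$ is an isomorphism on $\pi_1$. The divisor $K_{\tilde X}$ is the pullback of $(m-2)F+kA$.

The curve $\tilde R$ is a section of $\tilde X\to\bP^1$. Every fibre of this map is a flat double cover of an integral fibre of $Y$. The branch equation has a simple zero at the smooth point where that fibre meets $R$, so it is not a square in the function field. Hence all fibres of $\tilde X\to\bP^1$ are integral.

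For $n=2$ take $m=4$, $k$ even and $X=\tilde X$. The divisor $2F+kA$ is ample by the Nakai--Moishezon criterion, and it is divisible by $2$. So $K_X$ is ample, and $\Fu(X)=2$ by Proposition~\ref{prop:known}(1) and (3).

For $n=3$ take $m=1$, and let $X$ be the blow down of $\tilde R$. Then $K_X$ is ample by \S\ref{sec:covers}, and $\tilde X\to S$ factors through $X$. The fibres of $\tilde X$ become a pencil of integral curves $C_t$ on $X$ with $C_t^2=1$. An irreducible curve that is not a member meets some member properly. So $C_t$ is ample, and $\Fu(X)=3$ by Proposition~\ref{prop:known}(2).
\end{proof}

\subsection{Conclusion}\label{sec:proofAD}

\begin{proof}[Proof of Theorem~\ref{thmD}]
For $n=0$ take $S'$, for $n=1$ use Proposition~\ref{prop:FN1}, and for $n=2,3$ use Proposition~\ref{prop:FN23}. The number $K_X^2$ becomes arbitrarily large when $H$ is replaced by a multiple (for $n=0$) or when $k$ grows (for $n\geq 1$). The last assertion follows because the fundamental group of any smooth projective variety is that of a surface.
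\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For $\kappa=2$ apply Theorem~\ref{thmD} to $S=\bP^2$. For $\kappa=1$ recall that an elliptic fibration over $\bP^1$ with $\chi>0$ and at most one multiple fibre is simply connected \cite[II, Theorem~2.3]{FM}. Theorem~\ref{thmC} with $(g,\chi)=(0,3)$ gives $n=0,2,3$. Proposition~\ref{prop:multiple}(1) with $(g,\chi)=(0,3)$ and one double fibre gives $n=1$.
\end{proof}

\end{document}
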